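# Boundary localization for the Monge–Ampère equation on arbitrary convex domains and with degenerate boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savin's localization theorem describes the boundary sections of solutions of $\lambda\le\det D^2u\le\Lambda$ when the domain has an interior tangent ball and the boundary data separate quadratically from the tangent plane. We prove localization at an arbitrary boundary point of an arbitrary convex domain, for sections cut by a supporting plane, and for data that may vanish faster than quadratically. We also determine the height of the sections. For quadratic data there are two regimes: Savin's, and a new one that can occur only when the interior ball condition fails. Localization can fail for data $|x'|^p$ with any $1<p<2$. The proof uses no compactness argument.

## 1. Introduction

Write $x=(x',x_n)\in\mathbb R^n$, $n\ge2$. Equations are understood in the Alexandrov sense.

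### Known results

Caffarelli [C] showed that interior sections of solutions of $\lambda\le\det D^2u\le\Lambda$ are comparable to ellipsoids centered at their base points. Trudinger and Wang [TW] treated boundary sections for smoother data. The best boundary result for a merely bounded right-hand side is the following.

**Theorem (Savin [S1, S2]).** *Let $\Omega$ be convex with $B_\rho(\rho e_n)\subset\Omega\subset\{x_n>0\}\cap B_{1/\rho}$. Let $u\in C(\overline\Omega)$ be convex, with $\lambda\le\det D^2u\le\Lambda$ and with tangent plane $x_{n+1}=0$ at $0$. Suppose $\mu|x|^2\le u\le\mu^{-1}|x|^2$ on $\partial\Omega\cap\{x_n\le\rho\}$. Then for $h\le c(n,\lambda,\Lambda,\mu,\rho)$,*
$$k\mathcal E_h\cap\overline\Omega\subset\{u<h\}\subset k^{-1}\mathcal E_h,\qquad \mathcal E_h=\{|x'-\nu_hx_n|^2+x_n^2<h\},$$
*where $|\nu_h|\le k^{-1}|\log h|$ and $k=k(n,\lambda,\Lambda,\mu)$.*

Later localization theorems change the equation. They cover right-hand sides behaving like a positive [S3] or negative [SZ1] power of the distance to the boundary, and cost-generated equations under the weak Ma–Trudinger–Wang condition [JLLS]. For sections based at a boundary point, all of them have an interior ball and quadratic separation. Related work gives Hölder gradient estimates at flat or uniformly convex boundaries [SZ2], and $C^{2,\alpha}$ estimates on polytopes for more regular data [LS, HS]. To my knowledge, no localization theorem was known for general convex domains or for degenerate boundary data.

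### New results

Fix $0<\lambda\le\Lambda$ and $\mu,\rho\in(0,1)$. Our hypotheses are as follows.

**(H1)** $\Omega$ is open and convex, and $\{|x'|<\rho x_n,\ x_n\le\rho\}\subset\Omega\subset\{x_n>0\}\cap B_{1/\rho}$. Put $\Gamma=\partial\Omega\cap\{x_n\le\rho\}$.

**(H2)** $u\in C(\overline\Omega)$ is convex, $u\ge0$, $u(0)=0$, and $\lambda\le\det D^2u\le\Lambda$ in $\Omega$.

**(H3)** $\mu\Phi(x')\le u(x)\le\mu^{-1}\Phi(x')$ on $\Gamma$. Here $\Phi:\mathbb R^{n-1}\to[0,\infty)$ is convex, even, positive away from $0$, and satisfies
$$\Phi(\theta x')\le\theta^2\Phi(x')\qquad(0\le\theta\le1).$$

**(H4)** Either (a) $\Phi$ is radial, or (b) $x_n\le\mu^{-1}\Phi(x')$ on $\Gamma$ and $u(\rho e_n)\le\rho/\mu$.

Hypothesis (H1) is only a choice of affine coordinates: it can be arranged at every boundary point of every bounded convex domain. On $\Gamma$, $|x|$ and $|x'|$ are comparable. Thus case (a) covers data comparable to $|x|^p$, $p\ge2$, with no condition on the domain.

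Case (b) allows arbitrary anisotropy. It includes flat boundaries, and for $\Phi=|x'|^2$ its first inequality is the interior ball condition. Its second inequality can always be arranged by decreasing $\mu$. I make no claim when (H4) fails.

Define
$$S_h=\{x\in\overline\Omega:u\le h\},\qquad D_h=\{\Phi\le h\},\qquad d_h=\max_{S_h}x_n .$$
Choose a highest point $x^h=d_h(\nu_h,1)$ of $S_h$, and set
$$P_h=\{x:\ x'-\nu_hx_n\in D_h,\ |x_n|\le d_h\}.$$

A constant is *universal* if it depends only on $n,\lambda,\Lambda,\mu$. Unless stated otherwise, $c$, $C$ and the constants implicit in $\approx$ are universal. The *data* are $n,\lambda,\Lambda,\mu,\rho,\Phi$ and a positive lower bound for $d_1$.

**Theorem A (localization).** *Assume (H1)–(H4). There are a universal $k>0$ and an $h_*>0$ depending only on the data such that*
$$kP_h\cap\overline\Omega\subset\{u<h\}\subset S_h\subset k^{-1}P_h\qquad(0<h\le h_*).$$

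The body $P_h$ is symmetric and convex, so by John's lemma it may be replaced by an ellipsoid centered at $0$. The constant $k$ depends neither on $\Omega$ nor on $\Phi$.

Theorem A does not use Savin's tangent plane condition, which reads
$$\inf_\Omega u/x_n=0.\tag{T}$$
Under (T) we can determine $d_h$. Put $\delta_h=h^{n/2}/|D_h|$.

**Theorem B (volume).** *Assume (H1)–(H4) and (T). Suppose that $u\ge\kappa x_n$ on $\Gamma$ for some $\kappa>0$, and that for some $\sigma>0$*
$$h/\delta_h\le\mu^{-1}(h/s)^\sigma\,s/\delta_s\qquad(0<h\le s\le1).\tag{N}$$
*Then $d_h\approx\delta_h$ and $|S_h|\approx|P_h|\approx h^{n/2}$, with constants depending also on $\sigma$. This holds for $h$ below a threshold depending on the data, $\sigma$ and $\kappa$.*

**Corollary C (anisotropic data).** *Let $\Phi=\sum_{i<n}|x_i|^{p_i}$, where $p_i\ge2$ and not all $p_i$ equal $2$. Assume (H1)–(H3), (H4)(b) and (T). Then $\beta:=\frac n2-\sum_{i<n}\frac1{p_i}<1$, and*
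$$u(x)\approx\sum_{i<n}|x_i|^{p_i}+x_n^{1/\beta}\qquad\text{in }\overline\Omega\text{ near }0,$$
*with constants depending also on the $p_i$.*

**Theorem D (quadratic data on any convex domain).** *Assume (H1)–(H3) with $\Phi=|x'|^2$, and (T). Let*
$$\Theta(h)=\sup_{x\in\Gamma}\frac{x_n}{h+|x'|^2}.$$
*Then at least one of the following holds.*

1. *$d_h\approx h^{1/2}$ and $|\nu_h|\le C|\log h|$ for all $h$ below a threshold depending only on the data.*
2. *$\Theta$ is unbounded, and $d_h\approx h\,\Theta(h)$ for all sufficiently small $h$.*

An interior tangent ball makes $\Theta$ bounded. Hence Theorems A and D contain Savin's theorem, and Section 5 checks that the constants have the same dependence. Section 6 shows three sharpness statements:

- The second regime occurs, and Savin's conclusion fails, on domains that are $C^{1,\alpha}$ near $0$, for every $\alpha<1$.
- The exponent $2$ in (H3) cannot be lowered.
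- Every choice of exponents with $\beta<1$ occurs in Corollary C.

### Method

We follow the maximum of a single linear function over the shrinking sections. If that maximum is small compared with the oscillation, it decays almost linearly in $h$ until the boundary data stop it. This is a quantitative use of the mechanism behind [C]. The gradual tilting of the linear function in Lemma 3 is modeled on the last lemma of [S1].

Savin's compactness argument and his induction on the number of degenerate directions are replaced by one self-improving inequality, (4.7). The comparison of $\nu_h$ across dyadic heights is from [S1]. Rays from a highest point, used for the inner inclusion, also appear in [JLLS].

## 2. Preliminaries

Assume (H1)–(H4), and let $G_h=S_h\cap\partial\Omega$. Then $\partial S_h\subset G_h\cup\{u=h\}$.

Convexity gives $\theta S_h\subset S_{\theta h}\subset S_h$ for $0<\theta\le1$. So $S_h$ depends continuously on $h$, and $d_h/h$ is nonincreasing. Condition (T) is equivalent to $d_h/h\to\infty$ as $h\to0$.

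The equation enters through two standard estimates:
$$v_h:=h^{-n/2}|S_h|\le C,\tag{2.1}$$
$$L\text{ affine},\ L\le u\text{ on }\partial S_h\quad\Longrightarrow\quad L-u\le C\,|S_h\cap\{L>0\}|^{2/n}\ \text{ in }S_h.\tag{2.2}$$
Both follow from the comparison principle [G]. For (2.1), compare $u\ge0$ with the quadratic of Hessian determinant $\lambda$ that equals $h$ on the boundary of the John ellipsoid of $S_h$.

For (2.2), the set $U=\{x\in S_h:u<L\}$ is open, convex and contained in $\{L>0\}$, and $u=L$ on $\partial U$. If $U$ is nonempty, take an ellipsoid containing it of volume at most $C|U|$. Compare $u-L$ with the quadratic of Hessian determinant $\Lambda$ that vanishes on the boundary of this ellipsoid.

For $z\in\mathbb R^{n-1}$ put $[z]_h=\max_{y\in D_h}z\cdot y$. By (H3), for $h\le r$,
$$D_h\subset D_r\subset(r/h)^{1/2}D_h,\qquad [z]_h\le[z]_r\le(r/h)^{1/2}[z]_h.\tag{2.3}$$

For a linear function $\ell$ on $\mathbb R^n$ define the nonnegative numbers
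$$M_h(\ell)=\max_{S_h}\ell,\qquad m_h(\ell)=\max_{G_h}\ell,\qquad w_h(\ell)=M_h(\ell)+M_h(-\ell).$$
Write $\ell_{z,q}(x)=z\cdot x'-qx_n$. The horizontal size of $S_h$ is measured by
$$K_h=\{y\in\mathbb R^{n-1}:(y,0)\in S_h-S_h\},\qquad W_h(z)=\max_{y\in K_h}z\cdot y .$$
We have
$$W_h(z)\le w_h(\ell_{z,q})\ \text{ for all }q,\qquad x'-\nu_hx_n\in K_h\ \text{ for all }x\in S_h.\tag{2.4}$$
The second statement holds because $(x_n/d_h)x^h\in S_h$. Moreover,
$$|S_h|\approx d_h|K_h|.\tag{2.5}$$
Indeed, each horizontal slice of $S_h$ has a translate inside $K_h$. Conversely, $S_h-S_h$ contains the cone with base $K_h\times\{0\}$ and vertex $x^h$, and $|S_h-S_h|\le C|S_h|$ by John's lemma.

**Lemma 1.** *There are $h_0\in(0,1)$, depending only on the data, and numbers $\tau_h\ge0$ such that the following hold for $h\le r\le h_0$.*

1. *$\mu^{-1}D_h\subset\{|y|<\rho^2\}$. Every $y\in\mu D_h$ equals $x'$ for some $x\in\Gamma$, and any such $x$ has $u(x)<h$.*
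2. *$\frac\mu2D_h\subset K_h$, and $d_h\le C\delta_h\le Ch^{1/2}/|D_1|\le\rho$.*
3. *Every $x\in G_h$ satisfies $x'\in\mu^{-1}D_h$ and $x_n\le\tau_h$.*
4. *$c\tau_he_n\in S_h$, and $\tau_h[z]_r\le C\tau_r[z]_h$ for all $z$.*

*In case (a) we take $\tau_h=\max_{G_h}x_n$.*

*Proof.* The first inclusion in (1) holds when $h_0$ is small. Over $\{|y|<\rho^2\}$, the set $\Gamma$ is the graph of a convex function $g\ge0$ with $g(0)=0$. For $y\in\mu D_h$, (H3) gives $u(y,g(y))\le\mu h$. This proves (1).

For such $y$, averaging the graph points over $\pm y$ and using $0\in S_h$ gives $\frac12g(y)e_n\in S_h$. Also $\frac12(y,g(y))\in S_h$, so $y/2\in K_h$. The rest of (2) follows from (2.1), (2.5) and (2.3), after decreasing $h_0$. In particular $G_h\subset\Gamma$, so $x'\in D_{h/\mu}\subset\mu^{-1}D_h$ on $G_h$.

In case (b), take $h_0\le\rho$ and $\tau_h=h/\mu^2$. Then $x_n\le\tau_h$ on $G_h$, and $u(\mu he_n)\le h$ by convexity. The last inequality in (4) follows from (2.3).

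In case (a), let $(y,\tau_h)$ be a highest point of $G_h$. The segment joining it to the graph point over $-\mu^2y\in\mu D_h$ meets the $x_n$-axis at height at least $\mu^2\tau_h/2$. Hence $c\tau_he_n\in S_h$.

Finally, let $b_h$ be the radius of the ball $D_h$, and put $\theta=\mu^2b_r/b_h$. If $\theta\ge1$, then $\theta y\in\mu D_r$ and $\tau_r\ge g(\theta y)\ge\theta\tau_h$. If $\theta<1$, then $\tau_r\ge\tau_h\ge\theta\tau_h$. This proves (4). ∎

## 3. Propagation of one-sided bounds

From now on, $t=6^{-4}$.

**Lemma 2.** *For every linear $\ell\ne0$,*
$$M_{th}(\ell)\le m_h(\ell)+\left[t+C\Big(v_h\frac{M_h(\ell)}{w_h(\ell)}\Big)^{2/n}\right]M_h(\ell).$$

*Proof.* We may assume $M=M_h(\ell)>0$. The function $L=h(\ell-m_h(\ell))/M$ is at most $0$ on $G_h$ and at most $h$ on $S_h$. So $L\le u$ on $\partial S_h$.

Join a slice of $S_h$ parallel to $\{\ell=0\}$ to two points where $\ell$ is maximal and minimal. This shows that the area of the slice, times the width of $S_h$ in the normal direction, is at most $n|S_h|$. Hence
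$$|S_h\cap\{L>0\}|\le|S_h\cap\{0<\ell\le M\}|\le n|S_h|\,M/w_h(\ell).$$
Now apply (2.2) at the points where $u\le th$. ∎

**Lemma 3.** *There is a universal $\varepsilon\in(0,1)$ with the following property. Let $0<h\le s$ and $q'\le q''$. Let $a:[h,s]\to(0,\infty)$ be nondecreasing, with $r^{-3/4}a(r)$ nonincreasing. Suppose that $M_s(\ell_{z,q''})\le a(s)$, that*
$$m_r(\ell_{z,q})\le a(r)\le\varepsilon\,w_r(\ell_{z,q})\qquad(h\le r\le s,\ q'\le q\le q''),$$
*and that*
$$q''-q'\le\sum_{j\ge1,\ t^js\ge h}\frac{a(t^js)}{d_{t^js}}.\tag{3.1}$$
*Then $M_h(\ell_{z,q'})\le t^{-2}a(h)$.*

For a single linear function, that is when $q'=q''$, condition (3.1) is automatic.

*Proof.* Put $r_j=t^js$, and let $J$ be the last index with $r_J\ge h$. Choose $q''=q_0\ge\dots\ge q_J=q'$ with $q_{j-1}-q_j\le a(r_j)/d_{r_j}$. We show by induction that
$$M_{r_j}(\ell_{z,q_j})\le a(r_j)/t .$$
This holds for $j=0$. If it holds for some $j<J$, then the ratio $M/w$ in Lemma 2 is at most $\varepsilon/t$. By (2.1), the bracket there is at most $2t$ when $\varepsilon$ is small. Therefore
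$$M_{r_{j+1}}(\ell_{z,q_j})\le3a(r_j)\le3t^{-3/4}a(r_{j+1})=\frac{a(r_{j+1})}{2t}.$$
Replacing $q_j$ by $q_{j+1}$ increases the left side by at most $a(r_{j+1})$, which completes the induction.

Since $h>tr_J$, we obtain $M_h(\ell_{z,q'})\le a(r_J)/t\le t^{-2}a(h)$. ∎

The next lemma removes the hypothesis at the initial height. This is why $k$ is universal.

**Lemma 4.** *Let $\varepsilon_1=\varepsilon t^2/2$ and $C_1=2t^{-4}$. For $s\le h_0$ and $A>0$ there is $H(s,A)\in(0,s)$, depending only on $s$, $A$ and the data, with the following property. If $h\le H(s,A)$, $z\neq0$, $q'\ge0$ and*
$$m_r(\ell_{z,q})\le A[z]_r\le\varepsilon_1w_r(\ell_{z,q})\qquad(h\le r\le s,\ q\ge q'),$$
*then $M_h(\ell_{z,q'})\le C_1A[z]_h$.*

*Proof.* By homogeneity assume $|z|=1$. By (2.3) and Lemma 1(2), there is $\gamma>0$, depending on $A$ and the data, such that
$$A[z]_r\ge\gamma\max\{r^{1/2},d_r\}\qquad(r\le h_0).$$
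Choose $s'\in(0,s)$ and then $Q>0$ so that
$$\rho^{-1}(s'/s)^{3/4}\le\gamma (s')^{1/2},\qquad \varepsilon\,(Qs'd_1-\rho^{-1})\ge A+\rho^{-1}.$$
Put $q''=q'+Q$ and $H(s,A)=t^{\lceil Q/\gamma\rceil}s'$.

First apply Lemma 3 on $[s',s]$ to the single function $\ell=\ell_{z,q''}$, with
$$a(r)=A[z]_r+\rho^{-1}(r/s)^{3/4}\le A+\rho^{-1}.$$
Its hypotheses hold because $M_s(\ell)\le\rho^{-1}$ and $w_r(\ell)\ge-\ell(x^{s'})\ge Qs'd_1-\rho^{-1}$. We obtain
$$M_{s'}(\ell_{z,q''})\le2t^{-2}A[z]_{s'}.$$

Now apply Lemma 3 on $[h,s']$, with the parameters $q'\le q''$ and with $a(r)=2t^{-2}A[z]_r$. The sum in (3.1) has at least $Q/\gamma$ terms, each at least $\gamma$. So (3.1) holds, and the conclusion follows. ∎

## 4. Proof of Theorem A

By Lemma 1(3),
$$m_r(\ell_{z,q})\le\mu^{-1}[z]_r\qquad(q\ge0,\ r\le h_0).\tag{4.1}$$
Define $h_{j+1}=H(h_j,\mu^{-1})$ for $j\ge0$.

### Step 1. The sliding does not enlarge the boundary trace

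We claim that
$$\tau_h\nu_h\in CD_h\qquad(h\le h_1).\tag{4.2}$$
Assume $\tau_h>0$, fix $z\ne0$, and put $q'=N[z]_h/\tau_h$. For $q\ge q'$ and $h\le r\le h_0$, Lemma 1(4) gives
$$w_r(\ell_{z,q})\ge cq\tau_r\ge cN[z]_r.$$
For a large universal $N$, this and (4.1) allow us to apply Lemma 4 with $A=\mu^{-1}$. Evaluating at $x^h$ gives $d_h(z\cdot\nu_h-q')\le C[z]_h$. Since $\tau_h\le Cd_h$, we get $\tau_h\,z\cdot\nu_h\le C[z]_h$ for every $z$. This is (4.2).

For $r\le s\le h_1$, Lemma 1(4) and (4.2) give $\tau_r|z\cdot\nu_s|\le C[z]_r$. So there is a universal $C_2\ge\mu^{-1}$ with
$$|z\cdot(x'-\nu_sx_n)|\le C_2[z]_r\qquad(x\in G_r,\ r\le s\le h_1).\tag{4.3}$$

### Step 2. Every direction has a good height

Put $C_*=\max\{2C_2/t,\ C_2/\varepsilon_1,\ 2C_1/\mu\}$. Call a height $s$ *good for $z\neq0$* if $W_s(z)\le C_*[z]_s$.

Let $j\ge1$ and $h\le h_{j+1}$. Then every $z\ne0$ has a good height in $[h,h_j]$. Otherwise, by (2.4) and (4.1), Lemma 4 applies to $\pm z$ with $q'=0$ and $A=\mu^{-1}$. It gives
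$$W_h(z)\le w_h(\ell_{z,0})\le2C_1\mu^{-1}[z]_h.$$
Thus $h$ itself is good, a contradiction.

### Step 3. Below the last good height

Put $R_h=|K_h|/|D_h|$. With $h$ and $j$ as in Step 2, fix $z\ne0$, and let $s$ be the smallest good height for $z$ in $[h,h_j]$. We claim that
$$W_h(z)\le C\,(1+R_s/R_h)\,[z]_h.\tag{4.4}$$

If $h\ge ts$, this follows from $W_h\le W_s$ and (2.3). So assume $h<ts$, and write $W=W_s(z)$. By continuity $W=C_*[z]_s$, and
$$W_r(z)\ge C_*[z]_r\ge(r/s)^{1/2}W\qquad(h\le r\le s).\tag{4.5}$$
Let $\ell(x)=z\cdot(x'-\nu_sx_n)$. By (2.4), $|\ell|\le W$ on $S_s$.

We first show that $v_s\ge c$. Apply Lemma 2 to $\pm\ell$, and use (4.3) and (4.5):
$$t^{1/2}W\le w_{ts}(\ell)\le2C_2[z]_s+2(t+Cv_s^{2/n})W\le(3t+Cv_s^{2/n})W.$$
Since $t^{1/2}>3t$, we get $v_s\ge c$. By (2.5), (2.1) and (2.3), it follows that
$$\frac{d_h}{d_s}\le C\Big(\frac hs\Big)^{n/2}\frac{R_s|D_s|}{R_h|D_h|}\le C\Big(\frac hs\Big)^{1/2}\frac{R_s}{R_h}.\tag{4.6}$$

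Next we trap $S_h$ in a wedge. Set
$$\ell^\pm=\pm\ell-4\varepsilon^{-2}W\,x_n/d_s,\qquad a(r)=C_2[z]_r+(r/s)^{3/4}W .$$
Then $M_s(\ell^\pm)\le a(s)$, and $m_r(\ell^\pm)\le a(r)$ by (4.3). For $h\le r\le s$ we have two lower bounds:
$$w_r(\ell^\pm)\ge C_*[z]_r\ge(r/s)^{1/2}W,\qquad w_r(\ell^\pm)\ge4\varepsilon^{-2}(r/s)W.$$
The first comes from (2.4) and (4.5). The second comes from evaluating at $(r/s)x^s\in S_r$. Their geometric mean gives $w_r(\ell^\pm)\ge2\varepsilon^{-1}(r/s)^{3/4}W$. Since also $C_*\ge2C_2/\varepsilon$, we conclude that $a(r)\le\varepsilon w_r(\ell^\pm)$.

Lemma 3, applied to each of $\ell^\pm$, now gives $M_h(\ell^\pm)\le t^{-2}a(h)\le C[z]_h$. Hence
$$W_h(z)\le w_h(\ell)\le C[z]_h+CW\,d_h/d_s.$$
Together with (4.6) and $W\le C_*(s/h)^{1/2}[z]_h$, this proves (4.4).

### Step 4. The outer inclusion

Since (4.4) holds for every $z$,
$$K_h\subset C\,\frac{\max_{[h,h_j]}R}{R_h}\,D_h.$$
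Taking volumes gives, with $C_3$ universal,
$$R_h^{\,n}\le C_3\Big(\max_{[h,h_j]}R\Big)^{n-1}\qquad(j\ge1,\ h\le h_{j+1}).\tag{4.7}$$

On $[h_2,h_1]$ the continuous function $R$ is bounded in terms of the data, because $K_h$ lies in the ball of radius $2/\rho$. If the maximum of $R$ on an interval $[h,h_1]$ is attained below $h_2$, then (4.7) at that point shows that this maximum is at most $C_3$.

Put $X_j=\sup_{(0,h_j]}R$. We have shown that $X_1$ is bounded in terms of the data, and (4.7) gives
$$X_{j+1}/C_3\le(X_j/C_3)^{(n-1)/n}.$$
So $X_J\le2C_3$ for some $J$ depending only on the data. Also $R_h\ge c$ by Lemma 1(2). Therefore
$$\tfrac\mu2D_h\subset K_h\subset CD_h\qquad(h\le h_{J+1}).\tag{4.8}$$
By (2.4), $S_h\subset CP_h$.

### Step 5. The inner inclusion

Put
$$\theta=\varepsilon_1\mu^2/4,\qquad A=2\theta/\mu,\qquad h_*=\min\{h_{J+1},H(h_0,A)\}.$$
Let $h\le h_*$, and let $0<\eta\le\theta/4$ be a universal constant to be chosen. Note that $\eta\le\mu/16$.

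Take $x\in\eta P_h\cap\overline\Omega$. Follow the ray from $x^h$ through $x$ to its last point $y$ in $\overline\Omega$. Then $x=(1-\alpha)y+\alpha x^h$ with $0\le\alpha\le\eta$. Moreover $y\in\Gamma$, and
$$y=(\xi,0)+\frac{y_n}{d_h}\,x^h,\qquad \xi\in2\eta D_h,\qquad 0\le y_n\le\eta d_h.\tag{4.9}$$
If $y'\in\mu D_h$, then $u(y)<h$, and so $u(x)<h$ as required. We suppose that $y'\notin\mu D_h$ and derive a contradiction.

In this case $y_n\nu_h=y'-\xi\notin\frac\mu2D_h$. So $y_n>0$, and (4.2) gives $y_n\ge c\tau_h$.

Let $\ell=\ell_{z,q}\neq0$ support $\Omega$ at $y$, so that $\ell\le\ell(y)$ on $\overline\Omega$. In particular $\ell(y)\ge0$. By (4.9), $\ell(y)\le2\eta[z]_h+\eta\ell(y)$, and hence
$$0\le\ell(y)\le4\eta[z]_h.\tag{4.10}$$
This forces $z\ne0$, since otherwise $qy_n=0$ and $\ell=0$.

By Lemma 1(1), there is $X\in G_h$ with $z\cdot X'=\mu[z]_h$. Since $\ell(X)\le\ell(y)$, we have $qX_n\ge\frac\mu2[z]_h$. So $q>0$ and $q\tau_h\ge\frac\mu2[z]_h$. Consequently
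$$z\cdot y'\ge qy_n\ge c_4[z]_h,\tag{4.11}$$
where $c_4$ is universal and independent of $\eta$.

Now tilt the supporting function. Put $q'=(1-\theta)q$, so that $\ell_{z,q'}=(1-\theta)\ell+\theta\ell_{z,0}$. For $\tilde q\ge q'$ and $h\le r\le h_0$, we use (4.10), (4.1), Lemma 1(2) and (2.4) to get
$$m_r(\ell_{z,\tilde q})\le4\eta[z]_h+\theta\mu^{-1}[z]_r\le A[z]_r=\varepsilon_1\tfrac\mu2[z]_r\le\varepsilon_1w_r(\ell_{z,\tilde q}).$$
Lemma 4 gives $\ell_{z,q'}(x^h)\le C_1A[z]_h$. By (4.11) and (4.9),
$$c_4\theta[z]_h\le\ell_{z,q'}(y)\le\eta\,(2+C_1A)\,[z]_h .$$
This is false for a small universal $\eta$. Hence $\eta P_h\cap\overline\Omega\subset\{u<h\}$, and Theorem A is proved. ∎

## 5. The height of the sections

For $h\le h_*$, (2.5) and (4.8) give
$$|S_h|\approx|P_h|=2d_h|D_h|,\qquad v_h\approx d_h/\delta_h.\tag{5.1}$$
For $h/2\le r\le h\le h_*$, apply (2.4) to $x^r\in S_h$. Since $d_r\ge d_h/2$, we get
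$$\nu_r-\nu_h\in Cd_h^{-1}D_h.\tag{5.2}$$
We also have the trivial bound $|\nu_h|\le(\rho hd_1)^{-1}$.

**Lemma 5.** *Assume (N). There is $c_5>0$, depending only on $n,\lambda,\Lambda,\mu,\sigma$, with the following property. Let $0<s\le h_*$ and $0\le h\le s$. Suppose that*
$$d_s\le Es\le c_5\delta_s,\qquad x_n\le E\,(u+h)\ \text{ on }G_s.$$
*Then $d_r\le e^5Er$ for all positive $r\in[h,s]$.*

*Proof.* Put $E_r=\max\{E,d_r/r\}$, so that $E_s=E$. For $r\le s$, the function $x_n/E_r-h$ is at most $u$ on $\partial S_r$. Applying (2.2) at the points of $S_{r/2}$ gives
$$E_{r/2}\le E_r\big(1+2h/r+Cv_r^{2/n}\big).$$
By (5.1) and (N), $v_r\le Cc_5(E_r/E)(r/s)^\sigma$.

Iterate over the heights $r=2^{-j}s\ge h$. The terms $2h/r$ sum to at most $4$. As long as $E_r\le e^5E$, the terms $Cv_r^{2/n}$ sum to at most $1$, provided $c_5$ is small. By induction, $E_{r/2}\le e^5E$ for all these $r$. Since $E_r$ is nonincreasing in $r$, the lemma follows. ∎

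**Proof of Theorem B.** We know that $d_s\le C\delta_s$. By (N), $s/\kappa\le c_5\delta_s$ for all $s$ below a threshold of the stated kind, which we take to be at most $h_*$.

Suppose that $d_s\le c_5\delta_s$ for such an $s$. Lemma 5, with $h=0$ and $E=\max\{d_s/s,1/\kappa\}$, shows that $d_r/r$ is bounded. This contradicts (T). So $d_s\approx\delta_s$, and (5.1) gives the volumes. ∎

**Proof of Corollary C.** Here $\delta_h$ is a constant multiple of $h^\beta$. Since $d_h\le C\delta_h$ and $d_h/h\to\infty$, we have $\beta<1$. (This volume argument is in the spirit of [M].) Thus (N) holds with $\sigma=1-\beta$. Also $u\ge\mu^2x_n$ on $\Gamma$. Theorem B gives $d_h\approx h^\beta$.

Because $\beta>\frac12\ge\frac1{p_i}$, summing (5.2) over dyadic heights gives $|(\nu_h)_i|\le Ch^{1/p_i-\beta}$ for small $h$. Hence $P_h$ lies between two fixed multiples of the box
$$\{|x_i|\le h^{1/p_i}\ (i<n),\ |x_n|\le h^\beta\}.$$
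Theorem A now gives the two-sided bound for $u$. ∎

**Proof of Theorem D.** Here $\delta_h\approx h^{1/2}$, and (N) holds with $\sigma=\frac12$. Let $c_6$ be a small universal constant. If $d_s>c_6s^{1/2}$ for all $s\le h_*$, then summing (5.2) gives alternative 1.

Otherwise fix $s\le h_*$ with $d_s\le c_6s^{1/2}$. For $0<h\le s$ put
$$E(h)=\max\Big\{\frac{d_s}s,\ \sup_{G_s}\frac{x_n}{u+h}\Big\}.$$
For $x\in G_s$ and $r=\max\{u(x),h\}\in[h,s]$, we have $x_n/(u+h)\le\tau_r/r$. Also $\tau_r\le d_r$, and Lemma 1(4) gives $\tau_r\le C(r/s)^{1/2}\tau_s\le Cc_6r^{1/2}$. Therefore
$$\frac{d_s}s\le E(h)\le\frac{d_h}h,\qquad hE(h)\le Cc_6h^{1/2}.$$

Suppose that $d_r\le c_5\delta_r$ for all $r\in[h,s]$. By continuity, there is $s'\in[h,s]$ with $d_{s'}=E(h)s'$. Lemma 5 at the height $s'$ gives
$$d_h\le e^5hE(h)\le\tfrac12c_5\delta_h,$$
provided $c_6$ is small. The supposition holds for $h=s$, so by continuity it holds for all $h\le s$. Thus $d_h\approx hE(h)$ for all $h\le s$.

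By (T), $E(h)\to\infty$ as $h\to0$. On $G_s$ we have $u+h\approx|x'|^2+h$. On $\Gamma\setminus G_s$ we have $|x'|^2\ge\mu s$, so these points make a bounded contribution to $\Theta$. Hence $E(h)\approx\Theta(h)$ for small $h$, which is alternative 2. ∎

**Recovering Savin's theorem.** His hypotheses imply (H1), (H2) and (T), as well as $x_n^2\le\rho x_n\le|x'|^2$ on $\Gamma$. So (H3) holds with $\Phi=|x'|^2$ and $\mu/2$ in place of $\mu$, and $\Theta\le1/\rho$.

It remains to bound $d_1$ from below. Choose $N=N(n,\Lambda,\mu,\rho)$ so that
$$\psi=\tfrac14\mu\rho\,x_n+\tfrac12\mu\rho^2|x'|^2+Nx_n^2$$
satisfies $\det D^2\psi\ge\Lambda$. If $d_1\le\min\{\rho,\mu\rho/(4N)\}$, then $\psi\le u$ on $\partial S_1$, and hence in $S_1$. This makes $d_h/h$ bounded, contrary to (T). Theorems A and D therefore give Savin's statement with his dependence of constants.

## 6. Sharpness

In this section, constants may depend on the example.

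### Example 1. The second regime occurs

Let $1<a<2$ and $b=(2-a)/(n-1)$. Put
$$\Omega=\{|x'|^{2/a}<x_n<r_0\},\qquad u=x_n^a+x_n^b|x'|^2 .$$
The tangential block of $D^2u$ is $2x_n^bI$, and
$$\det D^2u=2^{n-1}\big[a(a-1)-b(b+1)\,x_n^{b-a}|x'|^2\big].$$
Since $|x'|^2<x_n^a$ in $\Omega$, for small $r_0$ the function $u$ is convex and $\det D^2u\approx1$. For small $\rho$ we have $u=(1+x_n^b)|x'|^2\approx|x|^2$ on $\Gamma$. Condition (T) holds because $u(0,x_n)=x_n^a$.

However, $d_h=h^{1/a}$ and $|S_h|=o(h^{n/2})$. If $|\nu|\le C|\log h|$ and $h$ is small, the point $\frac k2h^{1/2}(\nu,1)$ lies in $\Omega$ but not in $S_h$. So Savin's conclusion fails.

The boundary is $C^{1,2/a-1}$ near $0$, and $2/a-1$ can be any number in $(0,1)$. On the same domain, $|x|^2$ is in the first regime.

### Example 2. The exponent 2 cannot be lowered

Let $n=2$, $1<p<2$ and $p'=p/(p-1)$. Choose $\gamma\in(1,2)$ with $1+\gamma<p'$. For $y\ge0$ and $r=(\xi^2+y^2)^{1/2}$, put
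$$V=V_1-4V_2+V_3,$$
$$V_1=y(N\xi^2+y^2)^{\gamma/2},\qquad V_2=y^3r^{\gamma-2},\qquad V_3=r^{p'}-p'y^2r^{p'-2},$$
where $N\ge1$. With $\omega=yr^{\gamma-2}$, direct differentiation gives
$$\gamma(\gamma-1)N^{\gamma/2}\omega\le(V_1)_{\xi\xi}\le\gamma N\omega,\qquad 0\le(V_1)_{yy}\le6\omega,$$
$$|(V_2)_{\xi\xi}|\le2\omega,\qquad 2\omega\le(V_2)_{yy}\le6\omega,$$
$$(V_3)_{\xi\xi}=p'(p'-1)r^{p'-2}+O(yr^{p'-3}),\qquad (V_3)_{yy}=-p'r^{p'-2}+O(yr^{p'-3}).$$
Fix $N$ large. Since $p'-3>\gamma-2$, there is $r_0>0$ such that
$$V_{\xi\xi}\approx-V_{yy}\approx\omega+r^{p'-2}\qquad\text{on }\big([-r_0,r_0]\times[0,r_0]\big)\setminus\{0\}.$$

Take the partial Legendre transform
$$u(x_1,x_2)=\max_{|\xi|\le r_0}\big(\xi x_1-V(\xi,x_2)\big).$$
It is continuous and convex. The function $V$ is even and strictly convex in $\xi$. So on $\Omega=(-r_1,r_1)\times(0,r_0)$, with $r_1$ small, the maximum is attained at an interior $\xi$, and
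$$\det D^2u=-V_{yy}/V_{\xi\xi}\approx1.$$
Also $u(x_1,0)=c_p|x_1|^p$ and $u(x_1,x_2)\ge u(0,x_2)\approx x_2^{1+\gamma}$. Thus (H1)–(H4) and (T) hold for suitable $\mu$ and $\rho$, except that $\theta^2$ in (H3) is replaced by $\theta^p$.

From $V\ge y|\xi|^\gamma-Cy^{1+\gamma}$ we get $u(\pm y^\gamma,y)\le Cy^{1+\gamma}$. Hence $(\pm y^\gamma,y)\in S_h$ for $y=ch^{1/(1+\gamma)}$.

Suppose that a convex set $\mathcal E$, symmetric about $0$, satisfies $k\mathcal E\cap\overline\Omega\subset S_h\subset k^{-1}\mathcal E$. Then $(k^2y^\gamma,0)\in S_h$, so $k^{2p}h^{p\gamma/(1+\gamma)}\le Ch$. Since $p\gamma<1+\gamma$, this fails as $h\to0$ for every fixed $k$. Adding squares of further tangential variables gives examples in all dimensions.

### Example 3. The range in Corollary C is exact

Let $p_i\ge2$ with $\beta<1$. Put $p_n=1/\beta$ and $T_j=\operatorname{diag}(2^{-j/p_1},\dots,2^{-j/p_n})$. Let $F\ge0$ be smooth, convex and Lipschitz, with $F=0$ on $\overline{B_1}$ and $D^2F>0$ elsewhere. Since all $p_i>1$, the series
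$$U(x)=\sum_{j\in\mathbb Z}2^jF(T_jx)$$
converges locally uniformly. It satisfies $U(T_{-1}x)=2U(x)$, so $U\approx\sum_{i\le n}|x_i|^{p_i}$.

Since $\sum_{i\le n}1/p_i=n/2$, the $j$-th term has Hessian determinant $(\det D^2F)(T_jx)$. For each $x\ne0$, some $T_jx$ lies in $\{2\le|y|\le4\}$. Hence $\det D^2U\ge c$.

Solve $\det D^2u=c$ in $B_1^+$ with $u=U$ on the boundary. This is possible because the boundary values come from a continuous convex function [Ha]. Then $u\ge U\ge0$. Subtract the largest multiple of $x_n$ that keeps $u\ge0$. The result satisfies the hypotheses of Corollary C for suitable $\mu$ and $\rho$.

The same barrier applies to zero Dirichlet data at a degenerate boundary point. Suppose that $x_n\approx\sum_{i<n}|x_i|^{p_i}$ on $\Gamma$, with $\frac12<\beta<1$. Let $w$ be convex, with $\lambda\le\det D^2w\le\Lambda$ in $\Omega$ and $w=0$ on $\partial\Omega$. Then $CU-Nx_n$ is a lower barrier for $w$ when $C$, and then $N$, are large. So $s=\sup_\Omega(-w/x_n)$ is finite and positive, and Corollary C gives
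$$w+sx_n\approx\sum_{i<n}|x_i|^{p_i}+x_n^{1/\beta}\qquad\text{near }0.$$
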